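\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Bes}[1]{{\dot{B}^{-#1}_{\infty,\infty}}}
\newcommand{\Hp}{{\dot{H}^{\frac12}}}
\newcommand{\Hm}{{\dot{H}^{-\frac12}}}
\newcommand{\tg}{\mathbf{t}}

\begin{document}

\title{Global smooth solutions of the Navier--Stokes equation with large, locally almost two dimensional initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We will show that the three dimensional Navier--Stokes equation has a global smooth solution whenever the initial velocity is, near each point and at each length scale, nearly invariant in some direction. The direction may depend on both the point and the scale. The deviation from invariance is measured by a quantity that is at most $\|\partial_3u^0\|_{\Bes2}$, and it needs to be only exponentially small in the square of the critical Morrey norm of $u^0$. As a special case, the product of energy and enstrophy in Miller's condition for almost two dimensional data can be replaced by $\|\omega_h^0\|_{\Hm}\|u^0\|_{\Hp}$, and the resulting set of data is unbounded in $\Bes1(\R^3)$. The theorem also reduces the iterated exponentials in the conditions of Liu and Zhang and of Liu, Paicu, and Zhang to a single exponential. It applies to arbitrarily large data concentrated along any smooth closed embedded curve, which are far from two dimensional with respect to every fixed plane.
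\end{abstract}

\section{Introduction}

The velocity $u$ and pressure $p$ of an unforced incompressible fluid of viscosity $\nu>0$ in $\R^3$ obey the Navier--Stokes equation
\begin{equation}\label{NS}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0.
\end{equation}
The vorticity $\omega=\nabla\times u$ then satisfies
\begin{equation}\label{Vort}
\partial_t\omega-\nu\Delta\omega+(u\cdot\nabla)\omega=(\omega\cdot\nabla)u.
\end{equation}
We will write $x_h=(x_1,x_2)$ and $\omega_h=(\omega_1,\omega_2,0)$. The divergence free fields in $H^1(\R^3)$ form the space $H^1_{df}$, and $P$ is the Leray projection. Apart from the usual Sobolev spaces, we will need the following.

\begin{definition}
The critical Morrey space $\M$ and the Besov spaces $\Bes{s}$, $s>0$, are given by the norms
\begin{equation}
\|f\|_{\M}^2=\sup_{x\in\R^3,\,r>0}\frac1r\int_{B(x,r)}|f|^2,
\qquad
\|f\|_{\Bes s}=\sup_{t>0}t^{\frac s2}\|e^{t\Delta}f\|_{L^\infty}.
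\end{equation}
\end{definition}

A mild solution of \eqref{NS} is a solution of the integral equation
\begin{equation}\label{Mild}
u(t)=e^{\nu t\Delta}u^0-\int_0^te^{\nu(t-s)\Delta}P\nabla\cdot(u\otimes u)(s)\diff s.
\end{equation}
By the work of Leray \cite{Leray} and of Fujita and Kato \cite{FK}, each $u^0\in H^1_{df}$ has a unique maximal mild solution $u\in C([0,T_{max});H^1_{df})$. It is smooth for $t>0$ and depends continuously on $u^0$. The regularity problem asks whether $T_{max}$ is always infinite.

The equation is preserved by $u\mapsto\lambda u(\lambda x,\lambda^2t)$, and the corresponding rescaling of the data preserves each of the norms in the chain
\begin{equation}
\Hp\subset L^3\subset\M\subset BMO^{-1}\subset\Bes1.
\end{equation}
Smallness in any of the first four spaces gives a global smooth solution \cite{FK,Kato,Taylor,KT}. A class of data is therefore regarded as large only if it is unbounded in $\Bes1$. In two dimensions no smallness is needed, and Miller \cite{Miller} combined these two facts in the following theorem.

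\begin{theorem}[Miller]\label{MillerThm}
Let $R_1=\frac{\sqrt3\pi}{2\sqrt2}$ and $R_2=\frac{32\pi^4}{3(1+\sqrt2)^4}$. Given $u^0\in H^1_{df}$, let $\mathcal E=\frac14\|u^0\|_{L^2}^2\|\omega^0\|_{L^2}^2$ be the product of its energy and enstrophy. Then $T_{max}=+\infty$ if
\begin{equation}\label{MillerCond}
\|\omega^0_h\|_{\Hm}\exp\left(\frac{\mathcal E-6912\pi^4\nu^4}{R_2\nu^4}\right)<R_1\nu.
\end{equation}
\end{theorem}

Miller also showed that the data satisfying \eqref{MillerCond} form an unbounded set in $\Hp$, but a bounded set in $\Bes1$. The strongest general conditions of this type on $\R^3$ that we know of are due to Liu and Zhang \cite{LZ} and to Liu, Paicu, and Zhang \cite{LPZ}, who extended the work of Chemin and Gallagher \cite{CG} on slowly varying data. These conditions do allow large data. They require an anisotropic $L^2$ based norm of $\partial_3u^0$ to be at least doubly exponentially small in other anisotropic norms of $u^0$.

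All of these results single out one direction for the whole flow. We will use a measure of three dimensionality that does not.

\begin{definition}
For $f\in\M$, let
\begin{equation}\label{Defect}
[f]_{2d}=\sup_{x_0\in\R^3,\,t>0}\ \inf_{|v|=1}\ \sup_{x\in\R^3}\
\frac{t\left|(v\cdot\nabla)e^{t\Delta}f(x)\right|}{1+|x-x_0|/\sqrt t}.
\end{equation}
\end{definition}

The unit vector $v$ is chosen after the point $x_0$ and the scale $\sqrt t$. The quantity $[f]_{2d}$ is homogeneous of degree one, and it is invariant under translations, rotations, and the Navier--Stokes scaling. Choosing $v=e_3$ everywhere gives
\begin{equation}\label{FixedDir}
[f]_{2d}\leq\|\partial_3f\|_{\Bes2}.
\end{equation}
Our main theorem is the following.

\begin{theorem}\label{Main}
There is a universal constant $C_*>0$ with the following property. If $u^0\in H^1_{df}$ and
\begin{equation}\label{MainCond}
[u^0]_{2d}\exp\left(\frac{C_*\|u^0\|_{\M}^2}{\nu^2}\right)\leq\nu,
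\end{equation}
then $T_{max}=+\infty$, and for all $t>0$
\begin{equation}\label{MainBound}
\|u(t)\|_{L^\infty}\leq C_*\exp\left(\frac{C_*\|u^0\|_{\M}^2}{\nu^2}\right)\sqrt{\frac\nu t}.
\end{equation}
More generally, every divergence free $u^0\in\M$ satisfying \eqref{MainCond} has a global mild solution that is smooth for $t>0$ and satisfies \eqref{MainBound}.
\end{theorem}

A field in $L^2(\R^2;\R^3)$, regarded as a function of three variables, lies in $\M$ and has $[u^0]_{2d}=0$. Thus \eqref{MainCond} holds for all two dimensional data of finite planar energy, as well as for all small data in $\M$. With a fixed direction and more familiar norms, we obtain the following.

\begin{corollary}\label{Cor}
There is a universal constant $C>0$ such that, for $u^0\in H^1_{df}$, each of the following conditions implies $T_{max}=+\infty$:
\begin{align}
\|\partial_3u^0\|_{\Bes2}\exp\left(\frac C{\nu^2}\sup_{x_3}\|u^0(\cdot,x_3)\|_{L^2(\R^2)}^2\right)&\leq\nu,\label{Cor1}\\
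\|\partial_3u^0\|_{\Hm}\exp\left(\frac C{\nu^2}\|\partial_3u^0\|_{\Hm}\|u^0\|_{\Hp}\right)&\leq\nu,\label{Cor2}\\
\|\omega_h^0\|_{\Hm}\exp\left(\frac C{\nu^2}\|\omega_h^0\|_{\Hm}\|u^0\|_{\Hp}\right)&\leq\nu.\label{Cor3}
\end{align}
\end{corollary}

\begin{remark}
Take $\nu=1$ and let $\delta=\|\omega_h^0\|_{\Hm}$ be small. Condition \eqref{MillerCond} forces $\|u^0\|_{\Hp}\leq C(\log\frac1\delta)^{1/4}$, whereas \eqref{Cor3} admits every $u^0$ with $\|u^0\|_{\Hp}\leq c\,\delta^{-1}\log\frac1\delta$. Unlike Miller, we do not compute the constants. We also do not know whether the power two in \eqref{MainCond} can be lowered.
\end{remark}

The freedom to vary the direction produces large solutions of a new kind. Let $\Gamma\subset\R^3$ be a smooth closed embedded curve, possibly knotted, with a smooth orthonormal normal frame $(n_1,n_2)$. For $x$ near $\Gamma$, let $\pi(x)$ be the closest point of $\Gamma$, let $\tg(x)$ be the unit tangent at $\pi(x)$, and let $y(x)\in\R^2$ be the coordinates of $x-\pi(x)$ in the frame.

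\begin{theorem}\label{Tube}
Let $\psi\in C_c^\infty(\R^2)$ be nonzero and supported in the unit disc. There are $\alpha,c,\epsilon_0>0$ such that for $0<\epsilon<\epsilon_0$ the field
\begin{equation}
u^0=\alpha\nu\left(\log\tfrac1\epsilon\right)^{\frac12}\nabla\times\big(\psi(y/\epsilon)\,\tg\big),
\end{equation}
extended by zero away from $\Gamma$, satisfies \eqref{MainCond} and so has $T_{max}=+\infty$, while
\begin{equation}\label{TubeLarge}
\inf_{|v|=1}\|(v\cdot\nabla)u^0\|_{\Bes2}\geq c\nu\left(\log\tfrac1\epsilon\right)^{\frac12},
\qquad
\|u^0\|_{\Bes1}\geq c\nu\left(\log\tfrac1\epsilon\right)^{\frac12}.
\end{equation}
\end{theorem}

Miller proposed generating almost two dimensional data by rescaling the vorticity as in \eqref{Rescale} below. He noted that Theorem \ref{MillerThm} does not reach these data, and treated them after multiplication by a small factor of order $\epsilon^{2/3}(\log\frac1\epsilon)^{1/4}$. We will show that this factor is unnecessary.

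\begin{theorem}\label{Rescaling}
Let $u^0\in H^1_{df}$, and for $0<\epsilon<1$ set
\begin{equation}\label{Rescale}
\omega^{0,\epsilon}(x)=(\epsilon\omega^0_1,\epsilon\omega_2^0,\omega_3^0)(x_h,\epsilon x_3),
\qquad u^{0,\epsilon}=\nabla\times(-\Delta)^{-1}\omega^{0,\epsilon}.
\end{equation}
Then $u^{0,\epsilon}\in H^1_{df}$, and its solution is global for all sufficiently small $\epsilon$. If in addition $\omega_h^0\in L^{3/2}$, there is $\alpha>0$ such that the same holds for $\Lambda u^{0,\epsilon}$ whenever $|\Lambda|\leq\alpha(\log\frac1\epsilon)^{1/2}$.
\end{theorem}

The proof of Theorem \ref{Main} does not construct an approximate solution. We propagate two properties forward in time: a bound $\|u(t)\|_{L^\infty}\leq K/\sqrt t$, and near invariance of $\nabla u$ in some direction on every ball of radius $N\sqrt t$ during the time window $[t/N^2,t]$. By near invariance, the local energy estimate on such a ball acts like the two dimensional energy estimate. Perturbations therefore grow across the window by a factor of order $\exp(C\|u^0\|_{\M}^2)$, independently of $N$. We apply this to the difference between $u$ and one of its translates. The influence of earlier times and of distant points is bounded by a negative power of $N$, so an exponentially large $N$ closes the argument.

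Several ingredients are borrowed. Scale invariant local energy bounds for Morrey data are due to Lemari\'e-Rieusset \cite{LR}; see also \cite{BT}. Muckenhoupt weights were used to handle the pressure by Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}. Applying Ladyzhenskaya's inequality plane by plane is a standard step in the stability theory of two dimensional flows \cite{PRST,Gallagher,Iftimie}. Estimates of negative order for the three dimensional part of a flow appear in \cite{Miller,LZ}. There are also regularity criteria that combine a scale invariant bound with anisotropic smallness \cite{WZ,KRZ}, or that let the distinguished direction vary \cite{Miller2}, but their hypotheses concern the solution and not the initial data.

Section 2 contains the local theory and the local energy estimate. In section 3 we will prove Theorem \ref{Main}, and in section 4 we will prove Corollary \ref{Cor} and Theorem \ref{Tube}. In section 5 we will compare our condition with the earlier ones and prove Theorem \ref{Rescaling}.

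\section{Local energy estimates}

Replacing $u$ by $\nu^{-1}u(x,t/\nu)$, we will assume from now on that $\nu=1$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$. In sections 2 and 3, $C$ denotes a universal constant that may change from line to line. It never depends on the parameters $A,K,N$ introduced below.

The norm of $\M$ is translation invariant, so $\|k*f\|_{\M}\leq\|k\|_1\|f\|_{\M}$. Also $\int_{B(x,r)}|f|\leq Cr^2\|f\|_{\M}$. Summing this bound over dyadic annuli and using \eqref{FixedDir}, we obtain
\begin{equation}\label{MorreyBesov}
\|f\|_{\Bes1}+\|\nabla f\|_{\Bes2}+[f]_{2d}\leq C\|f\|_{\M}.
\end{equation}

We will use the classical theory of bounded mild solutions; see \cite[Section 4]{KNSS}.

\begin{proposition}\label{Local}
Each divergence free $u^0\in L^\infty$ has a unique maximal mild solution, defined on an interval $[0,T^*)$ and bounded on its compact subintervals. It is smooth for $t>0$. There is a universal $c_0\in(0,1]$ such that, if $\|u(t_0)\|_\infty\leq m$, then $T^*>t_0+c_0m^{-2}$, and for $t_0<t\leq t_0+c_0m^{-2}$
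\begin{equation}
\|u(t)\|_\infty\leq2m,\qquad\|\nabla^ku(t)\|_\infty\leq Cm(t-t_0)^{-\frac k2},\quad k=1,2.
\end{equation}
Analogous bounds hold for all space and time derivatives, with $c_0$ and $C$ depending on the order.
\end{proposition}

We will call such a solution \emph{regular} if $u^0$ and all of its derivatives lie in $L^\infty\cap\M$. In that case $\nabla^ku\in L^\infty(0,T;L^\infty\cap\M)$ for all $k\geq0$ and $T<T^*$. This is the usual persistence of regularity. The kernel of $e^{t\Delta}P\nabla\cdot$ has $L^1$ norm $Ct^{-1/2}$, and $\|fg\|_{\M}\leq\|f\|_\infty\|g\|_{\M}$, so the Picard iteration converges in these norms. By induction on $k$, they obey linear Gr\"onwall inequalities for as long as $u$ is bounded.

For $\ell>0$, define the weights
\begin{equation}
\sigma_\ell(x)=\left(1+|x|^2/\ell^2\right)^{\frac12},\qquad\rho_\ell=1/\sigma_\ell.
\end{equation}

\begin{lemma}\label{Weights}
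Let $\theta$ be either $\sigma_\ell$ or $\rho_\ell$. Then $|\nabla\theta|\leq\theta/\ell$. The Riesz transforms, $P$, $e^{t\Delta}$, and $\sqrt t\,\nabla e^{t\Delta}$ are bounded in the norm $\|\theta f\|_2$, uniformly in $\ell$ and $t$. Furthermore,
\begin{equation}\label{WeightMorrey}
\|\rho_\ell f\|_2^2\leq C\ell\|f\|_{\M}^2.
\end{equation}
\end{lemma}

\begin{proof}
The gradient bound is immediate. The functions $(1+|x|^2)^{\pm1}$ belong to the Muckenhoupt class $A_2(\R^3)$, because $2<3$, and dilation does not change the $A_2$ constant. The Riesz transforms and the maximal operator are bounded on $L^2$ with an $A_2$ weight \cite[Chapter V]{Stein}, and the maximal operator dominates $e^{t\Delta}$ and $\sqrt t\,\nabla e^{t\Delta}$. Finally, a decomposition into dyadic annuli gives $\|\rho_\ell f\|_2^2\leq C\sum_{k\geq0}4^{-k}2^k\ell\|f\|_{\M}^2$.
\end{proof}

In particular, a regular solution satisfies \eqref{NS} with $p=\sum_{i,j}\mathcal R_i\mathcal R_j(u_iu_j)$, where $\mathcal R_i$ are the Riesz transforms. The functions $u$, $p$, and all of their spatial derivatives are square integrable against $\rho_\ell^2$, which justifies the integrations by parts below.

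\begin{proposition}\label{Energy}
Let $A,K\geq1$ and $0<t<T^*$. Suppose $u$ is a regular solution with
\begin{equation}\label{TypeI}
\|u^0\|_{\M}\leq A,\qquad\|u(s)\|_\infty\leq\frac{3K}{\sqrt s}\quad\text{for }0<s\leq t.
\end{equation}
Then for all $\ell\geq K\sqrt t$,
\begin{equation}\label{LocalEnergy}
\sup_{0\leq s\leq t}\|\rho_\ell u(s)\|_2^2+\int_0^t\|\rho_\ell\nabla u(s)\|_2^2\diff s\leq CA^2\ell,
\end{equation}
and the same holds for every spatial translate of $u$. Furthermore,
\begin{equation}\label{Derivs}
\|\nabla^ku(t)\|_\infty\leq C\left(K/\sqrt t\right)^{k+1},\qquad k=1,2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho=\rho_\ell$. By Lemma \ref{Weights}, $\|\rho p\|_2\leq C\|u\|_\infty\|\rho u\|_2$. Testing \eqref{NS} against $\rho^2u$ gives
\begin{align}
\frac12\frac{\diff}{\diff s}\|\rho u\|_2^2+\|\rho\nabla u\|_2^2
&=\int\left(\left(\tfrac12|u|^2+p\right)u-\tfrac12\nabla|u|^2\right)\cdot\nabla\rho^2\\
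&\leq\frac12\|\rho\nabla u\|_2^2+C\left(\frac1{\ell^2}+\frac K{\ell\sqrt s}\right)\|\rho u\|_2^2.
\end{align}
The last expression in parentheses has integral at most $3$ over $(0,t)$. Gr\"onwall's inequality and \eqref{WeightMorrey} now give \eqref{LocalEnergy}. The hypotheses are invariant under translation, so the same bound holds for the translates.

For \eqref{Derivs}, apply Proposition \ref{Local} with $m=3\sqrt2K/\sqrt t$ and $t_0=t-c_0m^{-2}\geq t/2$.
\end{proof}

\section{Propagation of near invariance}

In this section $A\geq1$, $K\geq1$, and $N\geq3K$. Because $A\geq1$, universal constants and powers of $A$ can be absorbed into factors $e^{CA^2}$. We will write $U(s)=e^{s\Delta}u^0$.

\begin{definition}\label{Admissible}
A regular solution is admissible at time $t\in(0,T^*)$ if it satisfies \eqref{TypeI} and the following condition. For each $x_0\in\R^3$ there are a unit vector $v$ and a function $a\geq0$ with $\int_{t/N^2}^ta(s)\diff s\leq3$, such that
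\begin{equation}\label{Flat}
|\nabla u(x+hv,s)-\nabla u(x,s)|\leq a(s)
\end{equation}
whenever $|x-x_0|\leq N\sqrt t$, $0\leq h\leq N\sqrt t$, and $t/N^2\leq s\leq t$.
\end{definition}

If $u$ is admissible at time $t$, then $\sqrt t\,u(x_0+\sqrt t\,x,ts)$ is admissible at time $1$, with the same $A,K,N$. We will first show that the gradient of an admissible solution obeys an estimate of two dimensional type. It is essential that the bound involves neither $K$ nor $N$.

\begin{lemma}\label{Form}
Suppose $u$ is admissible at time $1$. For each ball $B$ of radius $N$ there is a function $g_B\geq0$ with $\int_{N^{-2}}^1g_B\diff s\leq CA^2$, such that for all $N^{-2}\leq s\leq1$ and all $f\in H^1(\R^3)$,
\begin{equation}\label{FormBound}
\int_B|\nabla u(s)||f|^2\leq g_B(s)^{\frac12}\|f\|_2\|\nabla f\|_2+g_B(s)\|f\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Choose coordinates in which $B=B(0,N)$ and the vector $v$ associated to its center is $e_3$. Define $\gamma\geq0$ by
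\begin{equation}
\gamma(x_h,s)^2=\frac1N\int_\R\mathbf 1_{B(0,2N)}(x)|\nabla u(x,s)|^2\diff x_3.
\end{equation}
Averaging \eqref{Flat} over $h\in[0,N]$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}
|\nabla u(x,s)|\leq\gamma(x_h,s)+a(s),\qquad x\in B.
\end{equation}
Ladyzhenskaya's inequality $\|f\|_{L^4(\R^2)}^2\leq C\|f\|_{L^2(\R^2)}\|\nabla f\|_{L^2(\R^2)}$, applied on each horizontal plane, gives
\begin{equation}
\int_{\R^3}\gamma|f|^2\leq\|\gamma(s)\|_{L^2(\R^2)}\int_\R\|f(\cdot,x_3)\|_{L^4(\R^2)}^2\diff x_3
\leq C\|\gamma(s)\|_{L^2(\R^2)}\|f\|_2\|\nabla f\|_2.
\end{equation}
Hence \eqref{FormBound} holds with
\begin{equation}
g_B(s)=\frac CN\int_{B(0,2N)}|\nabla u(s)|^2+a(s).
\end{equation}
The time integral of $g_B$ is at most $CA^2$, by \eqref{LocalEnergy} with $\ell=N$.
\end{proof}

Next we will improve the bound on the velocity, using two steps of Moser's iteration \cite{Moser}.

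\begin{proposition}\label{Sup}
There is a universal $C_1>0$ such that, if $u$ is admissible at time $t$, then
\begin{equation}
\sqrt t\,\|u(t)\|_\infty\leq e^{C_1A^2}K^{\frac12}.
\end{equation}
\end{proposition}

\begin{proof}
By scaling and translation, it is enough to take $t=1$ and estimate $u(0,1)$. For $j=0,1,2$, let
\begin{equation}
Q_j=B(0,(3-j)K)\times\left[\tfrac{1+j}4,1\right].
\end{equation}
These cylinders lie in $B\times[N^{-2},1]$, where $B=B(0,N)$, and $|u|\leq6K$ on them. By \eqref{LocalEnergy} with $\ell=K$,
\begin{equation}\label{Start}
\|\omega\|_{L^2(Q_0)}+\|u(1)\|_{L^2(B(0,1))}\leq CAK^{\frac12}.
\end{equation}

Let $(j,q)$ be $(0,2)$ or $(1,\frac{10}3)$, and let $W=|\omega|^{q/2}$. Multiplying \eqref{Vort} by $q|\omega|^{q-2}\omega$ and using $4(q-1)/q\geq2$, we find that almost everywhere
\begin{equation}\label{Wineq}
(\partial_s+u\cdot\nabla-\Delta)W^2+2|\nabla W|^2\leq q|\nabla u|W^2.
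\end{equation}
Take a cutoff $0\leq\eta\leq1$ that equals $1$ on $Q_{j+1}$, vanishes near the bottom and the lateral boundary of $Q_j$ and outside $Q_j$, and satisfies $|\partial_s\eta|+K|\nabla\eta|+|\Delta\eta|\leq C$. In particular $|u\cdot\nabla\eta|\leq C$. Multiply \eqref{Wineq} by $\eta^2$ and integrate in space. With $f=\eta W$, this gives
\begin{equation}
\frac{\diff}{\diff s}\|f\|_2^2+\|\nabla f\|_2^2\leq q\int_B|\nabla u|f^2+C\int_{B(0,(3-j)K)}|\omega|^q.
\end{equation}
By Lemma \ref{Form}, the first term on the right is at most $\frac12\|\nabla f\|_2^2+Cg_B\|f\|_2^2$. Since $f$ vanishes at the bottom of $Q_j$, Gr\"onwall's inequality yields
\begin{equation}\label{MoserStep}
\sup_{s\leq1}\|f(s)\|_2^2+\int_0^1\|\nabla f\|_2^2\diff s\leq e^{CA^2}\|\omega\|_{L^q(Q_j)}^q.
\end{equation}
By the Sobolev inequality and interpolation, the left side controls the square of the space-time $L^{10/3}$ norm of $f$. Using \eqref{MoserStep} for both pairs $(j,q)$, and then \eqref{Start}, we conclude that
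\begin{equation}
\|\omega(1)\|_{L^{10/3}(B(0,1))}\leq e^{CA^2}\|\omega\|_{L^{10/3}(Q_1)}\leq e^{CA^2}\|\omega\|_{L^2(Q_0)}\leq e^{CA^2}K^{\frac12}.
\end{equation}

Finally, $-\Delta u=\nabla\times\omega$, so on $B(0,1)$ the field $u$ is the sum of $\nabla\times(-\Delta)^{-1}(\mathbf 1_{B(0,1)}\omega)$ and a harmonic function. Since $\frac{10}3>3$, H\"older's inequality and the mean value property give
\begin{equation}
|u(0,1)|\leq C\|\omega(1)\|_{L^{10/3}(B(0,1))}+C\|u(1)\|_{L^2(B(0,1))}\leq e^{CA^2}K^{\frac12},
\end{equation}
as required.
\end{proof}

The central step is the next proposition. It says that a translation which nearly preserves the heat flow $U$ on a window also nearly preserves $u$ at the end of that window. The length of the translation is unrestricted.

\begin{proposition}\label{Stability}
There is a universal $C_2>0$ with the following property. Suppose $u$ is admissible at time $t$, and $x,d\in\R^3$ are such that
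\begin{equation}\label{LinearHyp}
|U(x'+d,s)-U(x',s)|\leq\frac{14}{N\sqrt t}\qquad\text{for }|x'-x|\leq N\sqrt t,\quad t/N^2\leq s\leq t.
\end{equation}
Then
\begin{equation}
t\,|\nabla u(x+d,t)-\nabla u(x,t)|\leq e^{C_2A^2}K^3N^{-\frac19}.
\end{equation}
\end{proposition}

\begin{proof}
We may take $t=1$ and $x=0$. Let $s_0=N^{-2}$, $\sigma=\sigma_K$, and $\rho=\rho_K$, and define
\begin{equation}
w=u(\cdot+d)-u,\qquad\bar u=\tfrac12\big(u(\cdot+d)+u\big),\qquad w_L=U(\cdot+d)-U,\qquad z=w-w_L.
\end{equation}
Subtracting \eqref{Mild} from its translate gives
\begin{equation}\label{zEq}
z(s)=-\int_0^se^{(s-s')\Delta}P\nabla\cdot F(s')\diff s',\qquad F=\bar u\otimes w+w\otimes\bar u.
\end{equation}
By \eqref{TypeI} and Proposition \ref{Energy}, for $0<s\leq1$ and $\ell\geq K$,
\begin{equation}\label{wBounds}
\|\bar u(s)\|_\infty\leq3Ks^{-\frac12},\qquad\|\rho_\ell\bar u(s)\|_2+\|\rho_\ell w(s)\|_2\leq CA\ell^{\frac12}.
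\end{equation}
We will estimate $w(1)$ by duality, using an adjoint equation with truncated coefficients.

\emph{Step 1: the adjoint equation.} Take $\chi\in C_c^\infty(B(0,N))$ with $0\leq\chi\leq1$, $\chi=1$ on $B(0,N/2)$, and $|\nabla\chi|\leq C/N$. Let
\begin{equation}
b=\chi\bar u,\qquad g(s)=g_{B(0,N)}(s)+g_{B(d,N)}(s)+s^{-\frac12}.
\end{equation}
Then $g\geq1$, $\|b\|_\infty\leq3Kg$, and $\int_{s_0}^1g\diff s\leq CA^2$. We have
\begin{equation}
|\nabla b|\leq\tfrac12\mathbf 1_{B(0,N)}\big(|\nabla u|+|\nabla u(\cdot+d)|\big)+CKN^{-1}s^{-\frac12},
\end{equation}
so Lemma \ref{Form}, applied on each of the two balls, gives
\begin{equation}\label{bForm}
\int_{\R^3}|\nabla b||f|^2\leq g^{\frac12}\|f\|_2\|\nabla f\|_2+Cg\|f\|_2^2,\qquad f\in H^1.
\end{equation}

Fix $\varphi\in C_c^\infty(B(0,1);\R^3)$, and let $\phi$ solve the backward linear problem
\begin{equation}\label{Adjoint}
-\partial_s\phi-\Delta\phi=P(Db),\qquad D=\nabla\phi+(\nabla\phi)^{T},\qquad\phi(1)=P\varphi,
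\end{equation}
on $[s_0,1]$. The field $b$ and its spatial derivatives are bounded. By Lemma \ref{Weights}, the Picard iteration for \eqref{Adjoint} therefore converges in the norm $\sup_s\sum_{j\leq k}\|\sigma\nabla^j\phi\|_2$ for every $k\geq1$. The solution is divergence free. We claim that
\begin{equation}\label{AdjointBound}
\Phi:=\sup_{s_0\leq s\leq1}\|\sigma\nabla\phi(s)\|_2\leq e^{CA^2}\|\nabla\varphi\|_2.
\end{equation}

Let $\zeta=\nabla\times\phi$. Since $\nabla\phi=\nabla\nabla\times(-\Delta)^{-1}\zeta$, Lemma \ref{Weights} shows that $f=\sigma\nabla\phi$ satisfies
\begin{equation}\label{DivCurl}
\|f\|_2\leq C\|\sigma\zeta\|_2,\qquad\|\nabla f\|_2\leq C\|\sigma\nabla\zeta\|_2+C\|\sigma\zeta\|_2.
\end{equation}
From $Db=\sum_jb_j(\partial_j\phi+\nabla\phi_j)$ we compute that the curl of \eqref{Adjoint} is
\begin{equation}
-\partial_s\zeta-\Delta\zeta-(b\cdot\nabla)\zeta=\sum_j\nabla b_j\times(\partial_j\phi+\nabla\phi_j).
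\end{equation}
Test this equation against $\sigma^2\zeta$ and integrate by parts in the transport term. Using $|\nabla\sigma|\leq\sigma/K$ and $|\nabla\cdot b||\zeta|^2\leq C|\nabla b||\nabla\phi|^2$, we find
\begin{equation}
-\frac12\frac{\diff}{\diff s}\|\sigma\zeta\|_2^2+\|\sigma\nabla\zeta\|_2^2
\leq\frac2K\|\sigma\zeta\|_2\|\sigma\nabla\zeta\|_2+\frac{\|b\|_\infty}K\|\sigma\zeta\|_2^2+C\int|\nabla b||f|^2.
\end{equation}
By \eqref{bForm}, \eqref{DivCurl}, and Young's inequality, the right side is at most $\|\sigma\nabla\zeta\|_2^2+Cg\|\sigma\zeta\|_2^2$. The final value $\zeta(1)=\nabla\times\varphi$ is supported where $\sigma\leq\sqrt2$, so Gr\"onwall's inequality and \eqref{DivCurl} prove \eqref{AdjointBound}.

\emph{Step 2: duality.} The fields $z$, $F$, and their spatial derivatives are square integrable against $\rho^2$, while $\phi$ and its spatial derivatives are square integrable against $\rho^{-2}$. We may therefore pair them, integrate by parts, and move $P$ across the pairing. Using $Pz=z$, $P\phi=\phi$, and $\langle F,\nabla\phi\rangle=\langle w,D\bar u\rangle$, we obtain
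\begin{equation}\label{Duality}
\frac{\diff}{\diff s}\langle z,\phi\rangle=\langle w,D\bar u\rangle-\langle z,\chi D\bar u\rangle
=\langle(1-\chi)w,D\bar u\rangle+\langle\chi w_L,D\bar u\rangle.
\end{equation}
There are thus three contributions to $\langle z(1),\varphi\rangle=\langle z(1),\phi(1)\rangle$.

The first comes from the times before $s_0$. By \eqref{zEq}, \eqref{wBounds}, and Lemma \ref{Weights},
\begin{equation}
|\langle z(s_0),\phi(s_0)\rangle|
=\left|\int_0^{s_0}\left\langle F(s),e^{(s_0-s)\Delta}\nabla\phi(s_0)\right\rangle\diff s\right|
\leq C\Phi\int_0^{s_0}\|\bar u\|_\infty\|\rho w\|_2\diff s
\leq\frac{CAK^{\frac32}}N\Phi.
\end{equation}
The second comes from distant points. Outside $B(0,N/2)$ we have $\rho_K\leq\sqrt5\,KN^{-1}\rho_N$, so \eqref{wBounds} with $\ell=N$ gives
\begin{equation}
\int_{s_0}^1|\langle(1-\chi)w,D\bar u\rangle|\diff s
\leq\frac{CK}N\Phi\int_{s_0}^1\|\bar u\|_\infty\|\rho_Nw\|_2\diff s
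\leq\frac{CAK^2}{N^{\frac12}}\Phi.
\end{equation}
The third comes from the heat flow. By \eqref{LinearHyp} and \eqref{wBounds},
\begin{equation}
\int_{s_0}^1|\langle\chi w_L,D\bar u\rangle|\diff s\leq\frac CN\Phi\int_{s_0}^1\|\rho\bar u\|_2\diff s\leq\frac{CAK^{\frac12}}N\Phi.
\end{equation}
In addition, $|\langle w_L(1),\varphi\rangle|\leq CN^{-1}\|\nabla\varphi\|_2$ by \eqref{LinearHyp} and Poincar\'e's inequality. Together with \eqref{AdjointBound}, these estimates show that
\begin{equation}\label{Weak}
|\langle w(1),\varphi\rangle|\leq e^{CA^2}K^2N^{-\frac12}\|\nabla\varphi\|_2
\qquad\text{for all }\varphi\in C_c^\infty(B(0,1);\R^3).
\end{equation}

\emph{Step 3: a pointwise bound.} Let $\eta_r$ be a standard mollifier supported in $B(0,r)$, where $0<r<1$. Apply \eqref{Weak} to $\varphi=(\partial_j\eta_r)e_i$, for which $\|\nabla\varphi\|_2\leq Cr^{-7/2}$. Since $\|\nabla^2w(1)\|_\infty\leq CK^3$ by \eqref{Derivs}, we get
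\begin{equation}
|\partial_jw_i(0,1)|\leq CK^3r+\left|\int\eta_r\,\partial_jw_i(1)\right|\leq CK^3r+e^{CA^2}K^2N^{-\frac12}r^{-\frac72}.
\end{equation}
The choice $r=N^{-1/9}$ finishes the proof.
\end{proof}

The hypothesis on $[u^0]_{2d}$ is used only to supply translations satisfying \eqref{LinearHyp}.

\begin{lemma}\label{Linear}
Suppose $[u^0]_{2d}\leq N^{-9}$. For each $x_0\in\R^3$ and $t>0$ there is a unit vector $v=v(x_0,t)$ such that
\begin{equation}
|U(x+hv,s)-U(x,s)|\leq\frac{14}{N\sqrt t}
\end{equation}
whenever $|x-x_0|\leq2N\sqrt t$, $0\leq h\leq N\sqrt t$, and $t/N^4\leq s\leq t$.
\end{lemma}

\begin{proof}
Let $\tau=t/N^4$. By \eqref{Defect}, there is a unit vector $v$ such that for all $x\in\R^3$,
\begin{equation}
|(v\cdot\nabla)U(x,\tau)|\leq\frac2{N^9\tau}\left(1+\frac{|x-x_0|}{\sqrt\tau}\right).
\end{equation}
For $\tau\leq s\leq t$, the kernel of $e^{(s-\tau)\Delta}$ is a probability measure whose first absolute moment is at most $\sqrt{6t}$. Hence for $|x-x_0|\leq3N\sqrt t$,
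\begin{equation}
|(v\cdot\nabla)U(x,s)|\leq\frac2{N^5t}\left(1+(3N+\sqrt6)N^2\right)\leq\frac{14}{N^2t}.
\end{equation}
The lemma follows by integrating along the segment from $x$ to $x+hv$.
\end{proof}

We can now fix the parameters. With $C_1$ and $C_2$ as in Propositions \ref{Sup} and \ref{Stability}, let
\begin{equation}\label{Parameters}
K=e^{2C_1A^2},\qquad N=\left(18e^{C_2A^2}K^3\right)^{18}.
\end{equation}
Then $N\geq3K$, and $N^9\leq e^{C_3A^2}$ for a universal $C_3$. Since $\log N\leq18N^{1/18}$, we also have
\begin{equation}\label{Closing}
e^{C_1A^2}K^{\frac12}=K,\qquad e^{C_2A^2}K^3N^{-\frac19}\leq\frac1{\log N}.
\end{equation}
For regular solutions, the main theorem takes the following form.

\begin{theorem}\label{Apriori}
Let $A\geq1$, and let $u$ be a regular solution with $\|u^0\|_{\M}\leq A$ and $[u^0]_{2d}\leq e^{-C_3A^2}$. Then $T^*=+\infty$, and $\|u(t)\|_\infty\leq K/\sqrt t$ for all $t>0$.
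\end{theorem}

\begin{proof}
Fix the vectors $v(x_0,t)$ of Lemma \ref{Linear}. They depend only on the initial data and are defined for all $t>0$. We will call $T\in(0,T^*)$ good if the following two statements hold for every $s\in(0,T]$.
\begin{enumerate}
\item[(i)] $\|u(s)\|_\infty\leq K/\sqrt s$.
\item[(ii)] Whenever $x_0\in\R^3$, $s\leq t\leq N^2s$, $|x-x_0|\leq N\sqrt t$, and $0\leq h\leq N\sqrt t$,
\begin{equation}
|\nabla u(x+hv(x_0,t),s)-\nabla u(x,s)|\leq\frac1{s\log N}.
\end{equation}
\end{enumerate}
All sufficiently small $T$ are good, because $u$ and $\nabla u$ are bounded near time zero. We will find a universal $c_1>0$ such that, if $T$ is good, then so is $T'=(1+c_1K^{-2})T$. Iterating this statement proves the theorem.

Suppose $T$ is good and $c_1\leq c_0$. Proposition \ref{Local} with $t_0=T$ and $m=K/\sqrt T$ shows that $T'<T^*$, and that $\|u(s)\|_\infty\leq2K/\sqrt T\leq3K/\sqrt s$ on $[T,T']$. Thus \eqref{TypeI} holds up to time $T'$. By \eqref{Derivs},
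\begin{equation}\label{Short}
\int_T^{T'}2\|\nabla u(s)\|_\infty\diff s\leq Cc_1\leq1,
\end{equation}
once $c_1$ is fixed small enough.

It follows that $u$ is admissible at every time $t\leq T'$. Indeed, \eqref{Flat} holds with $v=v(x_0,t)$ and
\begin{equation}
a(s)=\frac1{s\log N}+2\|\nabla u(s)\|_\infty\mathbf 1_{\{s>T\}},
\end{equation}
by (ii) when $s\leq T$, and trivially when $s>T$. By \eqref{Short}, $\int_{t/N^2}^ta\diff s\leq2+1$.

Now let $s\leq T'$. Proposition \ref{Sup} and \eqref{Closing} give (i). To prove (ii), take $x_0,t,x,h$ as in that statement and let $d=hv(x_0,t)$. If $|x'-x|\leq N\sqrt s$ and $s/N^2\leq s'\leq s$, then $|x'-x_0|\leq2N\sqrt t$ and $t/N^4\leq s'\leq t$. Lemma \ref{Linear} therefore gives
\begin{equation}
|U(x'+d,s')-U(x',s')|\leq\frac{14}{N\sqrt t}\leq\frac{14}{N\sqrt s}.
\end{equation}
This is the hypothesis of Proposition \ref{Stability} at time $s$. Its conclusion, combined with \eqref{Closing}, is (ii). Hence $T'$ is good.
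\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $A=\max(1,\|u^0\|_{\M})$. We will first check that \eqref{MainCond} implies
\begin{equation}\label{Reduced}
[u^0]_{2d}\leq e^{-C_3A^2}.
\end{equation}
By \eqref{MorreyBesov}, there is a universal $c_2\in(0,1]$ such that \eqref{Reduced} holds whenever $\|u^0\|_{\M}\leq c_2$. Otherwise $A\leq\|u^0\|_{\M}/c_2$, and \eqref{Reduced} follows from \eqref{MainCond} provided $C_*\geq C_3/c_2^2$.

For $\tau>0$, the solution $u^\tau$ with initial data $e^{\tau\Delta}u^0$ is regular, and $\|e^{\tau\Delta}u^0\|_{\M}\leq A$. Moreover $[e^{\tau\Delta}u^0]_{2d}\leq[u^0]_{2d}$, because the quotient in \eqref{Defect} for $e^{\tau\Delta}u^0$ at time $t$ is at most the quotient for $u^0$ at time $t+\tau$. By Theorem \ref{Apriori}, $u^\tau$ is global and
\begin{equation}\label{Uniform}
\|u^\tau(t)\|_\infty\leq K/\sqrt t.
\end{equation}
For $C_*$ large, this bound implies \eqref{MainBound}.

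Suppose $u^0\in H^1_{df}$. Then $e^{\tau\Delta}u^0$ lies in every $H^k$, so its $H^1$ solution is bounded on compact time intervals and agrees with $u^\tau$. By continuous dependence, $u^\tau(t)\to u(t)$ in $H^1$ as $\tau\to0$ for each $t<T_{max}$, so $u$ inherits \eqref{Uniform}. The inequality $\frac{\diff}{\diff t}\|\nabla u\|_2^2\leq\|u\|_\infty^2\|\nabla u\|_2^2$ then rules out blowup in finite time.

Finally, suppose only that $u^0\in\M$. By \eqref{Uniform} and Proposition \ref{Local}, a subsequence of $u^\tau$ converges, with all derivatives, locally uniformly on $\R^3\times(0,\infty)$. Using \eqref{LocalEnergy} on balls of radius at least $K\sqrt s$ and \eqref{Uniform} on smaller balls, we see that $\|u^\tau(s)\|_{\M}\leq C(A+K^2)$. Estimating $u^\tau\otimes u^\tau$ in $L^\infty$ and in $\M$, we find that the integrand of \eqref{Mild} is bounded pointwise by a constant independent of $\tau$ times
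\begin{equation}
\min\left((t-s)^{-\frac12}s^{-1},\ (t-s)^{-1}s^{-\frac12}\right).
\end{equation}
This function is integrable on $(0,t)$, so the limit satisfies \eqref{Mild} by dominated convergence.
\end{proof}

\section{Unboundedness in Besov spaces}

We will now examine which data satisfy \eqref{MainCond}. We begin by estimating the two quantities in that condition by standard norms. In what follows the Fourier transform is unitary, with $\nabla$ corresponding to $i\xi$, and $|D_h|$ is the multiplier $|\xi_h|$.

\begin{lemma}\label{Embeddings}
For all $f\in H^1(\R^3)$,
\begin{gather}
[f]_{2d}\leq\|\partial_3f\|_{\Bes2}\leq\|\partial_3f\|_{\Hm},\label{E1}\\
\|f\|_{\M}^2\leq2\sup_{x_3}\|f(\cdot,x_3)\|_{L^2(\R^2)}^2\leq2\|f\|_2\|\partial_3f\|_2,\label{E2}\\
\|f\|_{\M}^2\leq C\|f\|_{\Hp}\|\partial_3f\|_{\Hm}.\label{E3}
\end{gather}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality in Fourier space gives
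\begin{equation}
\|e^{t\Delta}\partial_3f\|_\infty\leq(2\pi)^{-\frac32}\left(\int|\xi|e^{-2t|\xi|^2}\diff\xi\right)^{\frac12}\|\partial_3f\|_{\Hm}=\frac1{4\pi t}\|\partial_3f\|_{\Hm},
\end{equation}
which together with \eqref{FixedDir} proves \eqref{E1}.

The first inequality in \eqref{E2} holds because a ball of radius $r$ lies in a horizontal slab of thickness $2r$. Next, take the Fourier transform in $x_h$, apply the one dimensional inequality $\|k\|_{L^\infty}^2\leq\|k\|_{L^2}\|k'\|_{L^2}$ in $x_3$, and integrate in $\xi_h$. This gives
\begin{equation}\label{Trace}
\sup_{x_3}\|f(\cdot,x_3)\|_{L^2(\R^2)}^2\leq\left\||D_h|^\beta f\right\|_2\left\||D_h|^{-\beta}\partial_3f\right\|_2,
\end{equation}
and the case $\beta=0$ completes \eqref{E2}.

For \eqref{E3}, write $f=f_1+f_2$, where $\hat f_1$ is the restriction of $\hat f$ to $|\xi_3|\leq|\xi_h|$. On that set $|\xi_h|$ is comparable to $|\xi|$, so \eqref{Trace} with $\beta=\frac12$ gives the required bound for $f_1$. On the complement $|\xi|\leq\sqrt2|\xi_3|$, so the H\"older and Sobolev inequalities give
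\begin{equation}
\|f_2\|_{\M}^2\leq C\|f_2\|_3^2\leq C\|f_2\|_{\Hp}^2\leq C\|f\|_{\Hp}\|\partial_3f\|_{\Hm}.
\end{equation}
Adding the two bounds proves \eqref{E3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
By Lemma \ref{Embeddings}, each of \eqref{Cor1} and \eqref{Cor2} implies \eqref{MainCond} when $C$ is large. As observed in \cite{Miller}, $\partial_3u-\nabla u_3=(\omega_2,-\omega_1,0)$, and the two terms on the left are orthogonal when $\nabla\cdot u=0$. Therefore
\begin{equation}\label{Isometry}
\|\partial_3u\|_{\Hm}\leq\|\omega_h\|_{\Hm},
\end{equation}
and \eqref{Cor3} implies \eqref{Cor2}.
\end{proof}

\begin{remark}
Condition \eqref{Cor3} already defines an unbounded subset of $\Bes1$. Let $V=(V_1,V_2,0)$ be a nonzero divergence free Schwartz field, and let $u^0=\Lambda V(x_h,\epsilon x_3)$ with $\Lambda>0$. With constants depending on $V$,
\begin{equation}
\|u^0\|_{\Hp}\leq C\Lambda\epsilon^{-\frac12},\qquad
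\|\omega_h^0\|_{\Hm}\leq\left\||D_h|^{-\frac12}\partial_3u^0\right\|_2\leq C\Lambda\epsilon^{\frac12}.
\end{equation}
So \eqref{Cor3} holds with $\Lambda=\alpha(\log\frac1\epsilon)^{1/2}$ when $\alpha$ and $\epsilon$ are small. On the other hand, as $\epsilon\to0$, $\Lambda^{-1}\|e^\Delta u^0\|_\infty$ tends to $\|e^{\partial_1^2+\partial_2^2}V\|_\infty>0$.
\end{remark}

We will now turn to data for which no fixed direction can be used.

\begin{proof}[Proof of Theorem \ref{Tube}]
In this proof constants may depend on $\Gamma$, the frame, and $\psi$. Let $\mathcal T$ be the set of points within distance $\epsilon$ of $\Gamma$, and let
\begin{equation}\label{Vformula}
V=\nabla\times\big(\psi(y/\epsilon)\tg\big)=\frac1\epsilon\sum_{k=1}^2(\partial_k\psi)(y/\epsilon)\,\nabla y_k\times\tg+\psi(y/\epsilon)\,\nabla\times\tg.
\end{equation}
For small $\epsilon$, this field is smooth, divergence free, and supported in $\mathcal T$. Since $y=0$ on $\Gamma$, the derivative $(\tg\cdot\nabla)y$ vanishes on $\Gamma$ and is $O(\epsilon)$ on $\mathcal T$. Hence
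\begin{equation}\label{Vbounds}
|V|+|(\tg\cdot\nabla)V|\leq C\epsilon^{-1},\qquad|\nabla V|\leq C\epsilon^{-2}.
\end{equation}
We also have $|\mathcal T|\leq C\epsilon^2$ and $|\mathcal T\cap B(x,r)|\leq C\epsilon^2r$ for all $x$ and $r$. It follows that $\|V\|_{\M}\leq C$, and that the heat kernel $G_t$ satisfies
\begin{equation}\label{TubeHeat}
\int_{\mathcal T}G_t(x-x')\left(1+\frac{|x-x'|}{\sqrt t}\right)\diff x'\leq\frac{C\epsilon^2}t.
\end{equation}

Given $x_0\in\R^3$, let $x_*$ be a point of $\Gamma$ closest to $x_0$, and let $v=\tg(x_*)$. For $x'\in\mathcal T$ we have $|x_0-x_*|\leq|x_0-x'|+\epsilon$, so
\begin{equation}
|\tg(x')-v|\leq C|\pi(x')-x_*|\leq C(\epsilon+|x'-x_0|).
\end{equation}
By \eqref{Vbounds}, $|(v\cdot\nabla)V(x')|\leq C\epsilon^{-2}(\epsilon+|x'-x_0|)$. Now \eqref{TubeHeat} gives
\begin{equation}
t\left|(v\cdot\nabla)e^{t\Delta}V(x)\right|\leq C\left(\epsilon+\sqrt t+|x-x_0|\right)\leq C\left(\epsilon+\sqrt t\right)\left(1+\frac{|x-x_0|}{\sqrt t}\right).
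\end{equation}
Because $V$ is the curl of a field whose $L^1$ norm is at most $C\epsilon^2$, we also have $t\|\nabla e^{t\Delta}V\|_\infty\leq C\epsilon^2t^{-3/2}$. Using the first estimate for $t\leq\epsilon$ and the second for $t\geq\epsilon$, we conclude that $[V]_{2d}\leq C\epsilon^{1/2}$. The left side of \eqref{MainCond} is therefore at most
\begin{equation}
C\alpha\left(\log\tfrac1\epsilon\right)^{\frac12}\epsilon^{\frac12-C\alpha^2},
\end{equation}
which tends to zero with $\epsilon$ if $\alpha$ is small.

It remains to prove \eqref{TubeLarge}. Given a unit vector $v$, let $x_*$ now be a point where $v\cdot x$ attains its maximum on $\Gamma$. Then $v\perp\tg(x_*)$, so $v=\theta_1n_1(x_*)+\theta_2n_2(x_*)$ for a unit vector $\theta\in\R^2$. By \eqref{Vformula}, the fields $\epsilon V(x_*+\epsilon x)$ are uniformly bounded. As $\epsilon\to0$ they converge, locally uniformly in $x$ and uniformly in $x_*$, to
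\begin{equation}
\nabla\big[\psi\big(x\cdot n_1(x_*),x\cdot n_2(x_*)\big)\big]\times\tg(x_*).
\end{equation}
Taking $t=\epsilon^2$ in the Besov norm, we find that, uniformly in $v$,
\begin{equation}
\|(v\cdot\nabla)V\|_{\Bes2}\geq\max_{|y|\leq1}\left|(\theta\cdot\nabla)\nabla e^\Delta\psi(y)\right|-o(1),
\end{equation}
where the operators on the right act on $\R^2$. If this maximum were zero, analyticity would give $(\theta\cdot\nabla)\nabla e^\Delta\psi=0$ on all of $\R^2$, and taking the Fourier transform would give $\psi=0$. The maximum is continuous in $\theta$, so it has a positive lower bound on the unit circle. This proves the first bound in \eqref{TubeLarge}. The second follows from $\|\nabla f\|_{\Bes2}\leq C\|f\|_{\Bes1}$.
\end{proof}

These data vanish outside the tube, so they have no circulation around it. They are thus different from the curved vortex filaments of large circulation, for which Bedrossian, Germain, and Harrop-Griffiths \cite{BGH} constructed solutions locally in time.

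\section{Comparison with earlier results}

We will begin with Theorem \ref{MillerThm}. Since $\|u^0\|_{\Hp}^4\leq4\mathcal E$, condition \eqref{MillerCond} implies
\begin{equation}
\|\omega_h^0\|_{\Hm}\left(1+\|u^0\|_{\Hp}\right)\leq CR_1\left(1+\mathcal E^{\frac14}\right)e^{-\mathcal E/R_2}.
\end{equation}
Thus \eqref{MillerCond} implies \eqref{Cor3} as soon as $\mathcal E$ exceeds a universal constant, and it does so for all $\mathcal E$ if $R_1$ is replaced by a smaller universal constant. By \eqref{E3} and \eqref{Isometry}, the data in Theorem \ref{MillerThm} actually tend to zero in $\M$ as $\mathcal E\to\infty$, whereas the data in Theorem \ref{Main} can be arbitrarily large in $\Bes1$.

The theorem of Liu and Zhang \cite[Theorem 1.1 of the arXiv version]{LZ} gives global regularity, under additional integrability assumptions depending on some $\delta\in(0,1)$, when
\begin{equation}\label{LZcond}
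\left\||D_h|^{-\frac12}\partial_3u^0\right\|_2^2\exp\big(C(A_\delta+B_\delta)\big)\leq\epsilon_0.
\end{equation}
Here $A_\delta$ and $B_\delta$ are explicit expressions in anisotropic norms of both positive and negative order. With $m=\sup_{x_3}\|(u_1^0,u_2^0)(\cdot,x_3)\|_{L^2(\R^2)}$, their definitions and interpolation give
\begin{equation}
A_\delta\geq m^2\exp\left(C_\delta(1+m^4)\right),\qquad B_\delta\geq\|u^0\|_2\|\partial_3u^0\|_2\exp(CA_\delta).
\end{equation}
By \eqref{E1} and \eqref{E2}, Theorem \ref{Main} shows that $A_\delta+B_\delta$ can be replaced in \eqref{LZcond} by $\|u^0\|_2\|\partial_3u^0\|_2$ alone, up to the values of the constants. No assumption beyond $u^0\in H^1_{df}$ is needed.

Liu, Paicu, and Zhang \cite{LPZ} work in the space $\mathcal B^{0,\frac12}$ with norm $\sum_j2^{j/2}\|\Delta_j^{\mathrm v}f\|_2$, where $\Delta_j^{\mathrm v}$ are the dyadic blocks in $x_3$. Stated in this space, their condition is
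\begin{equation}\label{LPZcond}
\left\||D_h|^{-1}\partial_3u^0\right\|_{\mathcal B^{0,\frac12}}
\exp\left(C\left(1+\|u_3^0\|_{\mathcal B^{0,\frac12}}^4\right)\exp\left(C\mathfrak A^4\right)\right)\leq\epsilon_0,
\end{equation}
where $\mathfrak A$ is at least the $\mathcal B^{0,\frac12}$ norm of $(u_1^0,u_2^0)$. The norm of $\mathcal B^{0,\frac12}$ controls $\sup_{x_3}\|f(\cdot,x_3)\|_{L^2(\R^2)}$, which in turn controls both $\|f\|_{\M}$ and $\||D_h|f\|_{\Bes2}$. Hence \eqref{LPZcond} also implies \eqref{MainCond}, up to the values of the constants.

None of these implications can be reversed. In any coordinate system, each of \eqref{MillerCond}, \eqref{LZcond}, and \eqref{LPZcond} bounds $\|\partial_3u^0\|_{\Bes2}$ by a constant. By \eqref{TubeLarge}, all three fail in every coordinate system for the data of Theorem \ref{Tube} when $\epsilon$ is small.

On the torus, Iftimie \cite{Iftimie} proved global regularity for $u^0=v^0+w^0$, with $v^0$ two dimensional, under the condition
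\begin{equation}
\|w^0\|_{\Hp(\mathbb T^3)}\exp\left(C\|v^0\|_{L^2(\mathbb T^2)}^2\right)\leq c.
\end{equation}
Condition \eqref{Cor1} has the same dependence on the planar energy. It holds on the whole space, where finite energy data admit no such splitting, and it measures smallness in an endpoint Besov space.

Some related results are not contained in Theorem \ref{Main}. We do not treat $\mathbb T^3$. The theorem of \cite{LPZ} holds without vertical viscosity, and has a version in which $u_3^0$ is measured in a weaker norm adapted to oscillations. The ill-prepared data of \cite{CGP,PZ} have a vertical component of the size of a negative power of $\epsilon$, at the cost of smallness and analyticity assumptions on the profile. Finally, the results for two small velocity components \cite{PZ2,Fujii} rest on a different structure of the equation, and Fujii's allows $u_3^0\notin\M$.

We will end with the rescaled vorticity. For smooth profiles with suitable low frequency behavior, global regularity for slowly varying data goes back to Chemin and Gallagher \cite{CG}. In Theorem \ref{Rescaling} the profile is an arbitrary element of $H^1_{df}$, so the norms in \eqref{LZcond} and \eqref{LPZcond} need not be finite.

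\begin{proof}[Proof of Theorem \ref{Rescaling}]
The field $\omega^{0,\epsilon}$ is divergence free, so it is the curl of $u^{0,\epsilon}$. Write $u^{0,\epsilon}(x)=V^\epsilon(x_h,\epsilon x_3)$ and $\xi^\epsilon=(\xi_h,\epsilon\xi_3)$. Then
\begin{equation}
\hat V^\epsilon(\xi)=\frac{i\xi^\epsilon}{|\xi^\epsilon|^2}\times\left(\epsilon\hat\omega_1^0,\epsilon\hat\omega_2^0,\hat\omega_3^0\right)(\xi).
\end{equation}
We have $\epsilon|\hat\omega_h^0|\leq\epsilon|\xi||\hat u^0|\leq|\xi^\epsilon||\hat u^0|$ and $|\hat\omega_3^0|\leq|\xi_h||\hat u^0|\leq|\xi^\epsilon||\hat u^0|$. Therefore $|\hat V^\epsilon|\leq\sqrt2|\hat u^0|$. It follows that $u^{0,\epsilon}\in H^1_{df}$, with
\begin{equation}\label{RescaledNorms}
\|u^{0,\epsilon}\|_2\leq\sqrt2\,\epsilon^{-\frac12}\|u^0\|_2,\qquad\|\partial_3u^{0,\epsilon}\|_2\leq\sqrt2\,\epsilon^{\frac12}\|\partial_3u^0\|_2.
\end{equation}
By \eqref{E2}, $\|u^{0,\epsilon}\|_{\M}^2\leq M:=4\|u^0\|_2\|\partial_3u^0\|_2$ for all $\epsilon$.

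Let $\Pi_\kappa$ be the Fourier projection onto $|\xi_h|\leq\kappa$. It commutes with the rescaling, so \eqref{RescaledNorms} also holds with $\Pi_\kappa$ applied on both sides. Estimate $\Pi_\kappa u^{0,\epsilon}$ by \eqref{MorreyBesov} and \eqref{E2}, and the remainder by \eqref{E1}. This gives
\begin{align}
[u^{0,\epsilon}]_{2d}\leq\|\partial_3u^{0,\epsilon}\|_{\Bes2}
&\leq C\|\Pi_\kappa u^{0,\epsilon}\|_{\M}+\kappa^{-\frac12}\|\partial_3u^{0,\epsilon}\|_2\\
&\leq C\|\Pi_\kappa u^0\|_{H^1}+C(\epsilon/\kappa)^{\frac12}\|\partial_3u^0\|_2.
\end{align}
With $\kappa=\sqrt\epsilon$, both terms tend to zero as $\epsilon\to0$, the first by dominated convergence. Hence $u^{0,\epsilon}$ satisfies \eqref{MainCond} for all small $\epsilon$.

Now suppose $\omega_h^0\in L^{3/2}$. By \eqref{E1}, \eqref{Isometry}, and the Sobolev inequality,
\begin{equation}
[u^{0,\epsilon}]_{2d}\leq C\|\omega_h^{0,\epsilon}\|_{3/2}=C\epsilon^{\frac13}\|\omega_h^0\|_{3/2}.
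\end{equation}
For $|\Lambda|\leq\alpha(\log\frac1\epsilon)^{1/2}$, the left side of \eqref{MainCond} for $\Lambda u^{0,\epsilon}$ is then at most
\begin{equation}
C\alpha\|\omega_h^0\|_{3/2}\left(\log\tfrac1\epsilon\right)^{\frac12}\epsilon^{\frac13-C_*M\alpha^2}.
\end{equation}
This tends to zero with $\epsilon$ when $C_*M\alpha^2<\frac13$, so Theorem \ref{Main} applies.
\end{proof}

\end{document}
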